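\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CMM}{\mathcal{CMM}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\setlist{itemsep=0pt}

\title{Constant slope for a map on a tame graph\\ by the contraction principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Barto\v s, Bobok, Pyrih, Roth and Vejnar on constant slope models for countably Markov and mixing maps of tame graphs: a $\lambda$-eigenvector of the transition matrix is necessary for a model of slope $\lambda>1$, and a summable one is sufficient. The length measure of the model is the fixed point of a contraction, and the graph is placed in $\R^3$ by a direct construction. The proof needs the eigenvector only to be bounded, and it also covers the bounded slope version of the theorem. A small variation yields a condition that is both necessary and sufficient, which answers a question of the same authors.

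\begin{description}
\item[\normalfont\emph{Classification:}] Primary 37E25; Secondary 37B45.
\item[\normalfont\emph{Keywords:}] tame graph, countably Markov map, constant slope, conjugacy, contraction principle.
\end{description}
\end{abstract}

\tableofcontents

\section{Introduction}

This note gives a short, self-contained proof of the main theorem of \cite{BBPRV}. That theorem relates the constant slope models of a countably Markov map on a tame graph to the eigenvectors of its transition matrix.

Two continuous maps $f\colon G\to G$ and $g\colon G'\to G'$ are \emph{conjugate} if $g=\phi\circ f\circ\phi^{-1}$ for a homeomorphism $\phi\colon G\to G'$. The search for a conjugate map of constant slope began with Parry \cite{Par} and Milnor and Thurston \cite{MT}, who treated piecewise monotone interval maps. Their results were carried over to trees by Baillif and de Carvalho \cite{BC}, and to finite graphs by Alsed\`a and Misiurewicz \cite{AM}. For interval maps with a countable Markov partition, Bobok \cite{Bo} found a criterion in terms of summable eigenvectors. It was extended to intervals of infinite length by Misiurewicz and Roth \cite{MR18}, and to subeigenvectors by Bobok and Roth \cite{BR}. Barto\v s, Bobok, Pyrih, Roth and Vejnar then proved the following. (We cite their paper by the numbering of its arXiv version of May 2018.)

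\begin{theorem}[{\cite[Theorem 3.2]{BBPRV}}]\label{t:source}
Let $f$ be a countably Markov and mixing map of a tame graph, let $M$ be its transition matrix, and let $\lambda>1$. If $f$ is conjugate to a countably affine graph map of constant slope $\lambda$, then $M$ has a $\lambda$-eigenvector. If $M$ has a summable $\lambda$-eigenvector, then such a conjugacy exists.
\end{theorem}

\subsection{Tame graphs}

We use the definitions of \cite{BBPRV}. A \emph{continuum} is a compact connected metric space, and an \emph{arc} is a homeomorphic copy of $[0,1]$. Removing the two endpoints from an arc $\alpha$ leaves its \emph{interior} $\alpha^\circ$. An arc in a continuum $G$ is \emph{free} if its interior is open in $G$. A \emph{tame partition} of $G$ is a countable family of free arcs whose interiors are pairwise disjoint and leave only countably many points uncovered. One calls $G$ a \emph{tame graph} when the closure of the set of its endpoints and branchpoints is countable. This is equivalent to having a tame partition \cite[Theorem 1.2]{BBPRV}, and we work with partitions only.

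A tame graph $G'\subset\R^3$ is \emph{countably affine} if it has a tame partition into line segments, of finite or infinite total length. A continuous map $g\colon G'\to G'$ is a \emph{countably affine graph map} if such a partition can be chosen with $g$ affine on each segment. The \emph{slope} of $g$ on a segment is the factor by which it multiplies length there. The map has \emph{constant slope} $\lambda$ if all slopes equal $\lambda$, and \emph{bounded slope} $\lambda$ if none exceeds $\lambda$. We write $\ell$ for length, that is, for one-dimensional Hausdorff measure in $\R^3$.

\subsection{Goal and plan of the paper}

The only proof of Theorem~\ref{t:source} that we know of is the original one. It defines the length of an arc as a limit of sums over refined partitions, and establishes additivity and continuity through a case analysis of itineraries. It then shows that shortest arcs exist, builds a path metric from them, and proves that this metric induces the given topology. Finally, it uses the metric and a Baire category argument to place the partition points on a line \cite[Proposition 3.6, Theorems 3.7 and 3.8]{BBPRV}.

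Two observations replace all of these steps.
\begin{itemize}
\item Once the masses of the partition arcs are fixed, pulling a measure back by $f$ and dividing by $\lambda$ is a contraction. Its fixed point is the required length, and it is automatically additive and free of atoms.
\item A clopen set of partition points separates the two ends of only finitely many partition arcs. Hence a rapidly convergent sum of indicator functions places the partition points on a line in the required way.
\end{itemize}

Several ingredients have earlier sources. The pullback operator on nonatomic measures, and its connection with constant slope, are due to Misiurewicz and Roth \cite{MR16}. Obtaining a (semi)conjugacy from the contraction principle is a classical device; see Byers \cite{By} and \cite[Section 2.4]{KH}. Drawing the partition arcs as zig-zags in planes through a common line is taken from \cite{BBPRV}. No result of these works is used in our proofs.

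Section~\ref{s:markov} collects four elementary facts about Markov partitions. Section~\ref{s:main} proves Theorem~\ref{t:source} and its bounded slope companion, both under weaker hypotheses. The last subsection, on which nothing else depends, answers \cite[Question 3.10]{BBPRV}. We do not revisit the results of \cite{BBPRV} on horseshoes and Lipschitz constants.

\section{Markov partitions of tame graphs}\label{s:markov}

Let $G$ be a tame graph and let $f\colon G\to G$ be continuous. A tame partition $\PP$ is a \emph{Markov partition} for $f$ if $f$ is injective on each $i\in\PP$ and
\[
f(i)\cap j^\circ\neq\emptyset\ \Longrightarrow\ f(i)\supset j\qquad(i,j\in\PP).
\]
The class $\CMM(G)$ of \emph{countably Markov and mixing} maps consists of those $f$ that have a countably infinite Markov partition and are topologically mixing: for nonempty open sets $U,V$, the set $f^n(U)$ meets $V$ for all large $n$. The map is \emph{leo} (locally eventually onto) if every nonempty open set is mapped onto $G$ by some iterate.

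From now on we fix $f\in\CMM(G)$ and such a partition $\PP$. We write $i\to j$ if $f(i)\supset j$. The \emph{transition matrix} $M=(m_{ij})$ has $m_{ij}=1$ if $i\to j$, and $m_{ij}=0$ otherwise. The entry $m_{ij}(n)$ of $M^n$ counts the paths of $n$ arrows from $i$ to $j$.

Each $i\in\PP$ is ordered from one endpoint $a_i$ to the other endpoint $b_i$, and $[x,y]$ denotes an interval in this order. The open set $i^\circ$ meets no other partition arc. So all the endpoints lie in the countable compact set
\[
P=G\setminus\bigcup_{i\in\PP}i^\circ ,
\]
and the sets $i^\circ$ are the components of $G\setminus P$. Since $f$ is injective on each partition arc, preimages of countable sets are countable.

The next lemma is standard in spirit; compare \cite[Lemma 2.5]{BBPRV} and \cite[Section 4]{BR}.

\begin{lemma}\label{l:basic}
The following statements hold.
\begin{enumerate}[label=\textup{(\roman*)}]
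\item For each $\eps>0$, only finitely many $i\in\PP$ have diameter at least $\eps$.
\item $f(P)\subset P$.
\item If $f^n(i)$ meets $j^\circ$, then $m_{ij}(n)>0$. In particular, $M$ is irreducible.
\item For every arc $\alpha\subset G$ and every $j\in\PP$ there is $n$ with $f^n(\alpha)\supset j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The subcontinua of $G$ form a compact space in the Hausdorff metric \cite[Theorem 4.17]{Nad}. If (i) failed, a sequence of distinct partition arcs would converge to a nondegenerate continuum. This continuum would miss each open set $i^\circ$, so it would lie in the countable set $P$, which is impossible.

(ii) If $a$ is an endpoint of $i$, then $f(a)$ is an endpoint of the arc $f(i)$, so it is not interior to any subarc $j\subset f(i)$. By the Markov property, $f(a)\in P$. Any other point of $P$ lies on no partition arc. It is a limit of points of $G\setminus P$, because nonempty open subsets of $G$ are uncountable. By (i) it is then a limit of endpoints, and the claim follows by continuity.

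(iii) Let $x\in i$ and $f^n(x)\in j^\circ$. By (ii), each of the points $x,f(x),\dots,f^n(x)$ is interior to a partition arc, and by the Markov property these arcs form a path from $i$ to $j$. Mixing provides such an $x$ for all $i,j$ and all large $n$.

(iv) After shrinking $\alpha$, we may assume that it lies in a partition arc. If $\beta$ is a subarc of $\alpha$, then by mixing the connected set $f^n(\beta)$ meets two components of $G\setminus P$ for all large $n$, and hence meets $P$. Applying this to two disjoint subarcs, we find $n$ such that $\alpha$ contains two points of the closed countable set $f^{-n}(P)$. So some subarc $\gamma\subset\alpha$ meets $f^{-n}(P)$ exactly in its two endpoints.

By (ii), $f^k(\gamma^\circ)$ misses $P$ for $0\le k\le n$, so $f^k(\gamma)$ lies in one partition arc $i_k$. Thus $f^n$ maps $\gamma$ injectively into $i_n$ and sends its endpoints to $P$, which forces $f^n(\gamma)=i_n$. By irreducibility, some iterate of $i_n$ contains $j$.
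\end{proof}

\section{Models of constant or bounded slope}\label{s:main}

Fix $\lambda>1$. A nonzero vector $v\in[0,\infty)^{\PP}$ is a \emph{$\lambda$-subeigenvector} of $M$ if $Mv\le\lambda v$ coordinatewise, and a \emph{$\lambda$-eigenvector} if $Mv=\lambda v$. In either case $M^nv\le\lambda^nv$, so irreducibility makes every $v_i$ positive. We put
\[
\lambda_i=\frac{(Mv)_i}{v_i}\le\lambda .
\]
The arc $f(i)$ consists of the arcs $j$ with $i\to j$ and of countably many further points. Therefore every nonatomic Borel measure $\mu$ on $G$ satisfies
\begin{equation}\label{e:mass}
\mu(f(i))=\sum_{j\in\PP}m_{ij}\,\mu(j).
\end{equation}

\subsection{The main results}

Summable vectors are bounded, so the first theorem contains Theorem~\ref{t:source}.

\begin{theorem}\label{t:main}
Let $f\in\CMM(G)$ have transition matrix $M$, and let $\lambda>1$.
\begin{enumerate}[label=\textup{(\roman*)}]
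\item If $f$ is conjugate to a countably affine graph map of constant slope $\lambda$, then $M$ has a $\lambda$-eigenvector.
\item If $M$ has a bounded $\lambda$-eigenvector, then $f$ is conjugate to such a map.
\end{enumerate}
\end{theorem}

If $f$ is leo and $i\in\PP$, then $f^n(i)=G$ for some $n$. Lemma~\ref{l:basic}(iii) then gives $\sum_jv_j\le(M^nv)_i\le\lambda^nv_i$ for every $\lambda$-subeigenvector $v$. Thus we recover \cite[Corollary 3.3]{BBPRV}.

\begin{corollary}
For a leo map $f\in\CMM(G)$, a conjugate countably affine graph map of constant slope $\lambda>1$ exists exactly when $M$ has a $\lambda$-eigenvector.
\end{corollary}

The second theorem contains \cite[Theorem 3.5]{BBPRV}. There the subeigenvector in (ii) has to be summable and to satisfy $\lambda_i=\lambda$ for all but finitely many $i$.

\begin{theorem}\label{t:broad}
Let $f\in\CMM(G)$ have transition matrix $M$, and let $\lambda>1$.
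\begin{enumerate}[label=\textup{(\roman*)}]
\item If $f$ is conjugate to a countably affine graph map of bounded slope $\lambda$, then $M$ has a $\lambda$-subeigenvector.
\item If $M$ has a bounded $\lambda$-subeigenvector, then $f$ is conjugate to such a map.
\end{enumerate}
\end{theorem}

For necessity we take the lengths of the partition arcs, as in \cite{BBPRV}. One has to check that they are finite, a point treated for intervals in \cite[Section 4]{MR18}.

\begin{proof}[Proof of Theorems \ref{t:main}(i) and \ref{t:broad}(i)]
Let $g=\phi\circ f\circ\phi^{-1}$ be the countably affine map, and put $\mu(B)=\ell(\phi(B))$. This measure is nonatomic and positive on arcs. For compact $B$, cutting $\phi(B)$ along the segments on which $g$ is affine gives
\[
\mu(f(B))\le\lambda\mu(B),
\]
with equality if the slope is constant and $f$ is injective on $B$. The preimage under $\phi$ of one of the segments is an arc of finite measure, so by Lemma~\ref{l:basic}(iv) all the numbers $v_j=\mu(j)$ are finite. Taking $B=i$ and using \eqref{e:mass}, we get $Mv\le\lambda v$, with equality when the slope is constant.
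\end{proof}

For sufficiency we go in the opposite direction: we find the measure first, and then realize it as length.

\subsection{The length measure}

\begin{proposition}\label{p:measure}
Let $v$ be a bounded $\lambda$-subeigenvector with $\inf_i\lambda_i>1$, for example a bounded $\lambda$-eigenvector. There is a nonatomic Borel measure $\mu$ on $G$, positive on every arc, such that
\begin{equation}\label{e:conf}
\mu(i)=v_i\quad\text{and}\quad\mu(f(B))=\lambda_i\,\mu(B)\qquad\text{for all $i\in\PP$ and Borel $B\subset i$.}
\end{equation}
\end{proposition}

\begin{proof}
Let $X$ be the set of nonatomic Borel measures $\mu$ on $G$ with $\mu(i)=v_i$ for all $i$. These measures vanish on $P$. Through the distribution functions
\[
h_i^\mu(x)=\mu([a_i,x]),\qquad x\in i,
\]
they correspond bijectively to the families of continuous nondecreasing surjections $i\to[0,v_i]$, $i\in\PP$. Uniform limits of such surjections are of the same kind, and $v$ is bounded. Hence $X$ is a nonempty complete metric space under
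\[
D(\mu,\nu)=\sup_{i\in\PP}\|h_i^\mu-h_i^\nu\|_\infty .
\]
Define
\[
T\mu(B)=\sum_{i\in\PP}\lambda_i^{-1}\mu(f(B\cap i)).
\]
This is a nonatomic measure, since each $f|_i$ is a homeomorphism onto its image. By \eqref{e:mass}, $T\mu(i)=\lambda_i^{-1}(Mv)_i=v_i$. So $T$ maps $X$ into $X$.

For $x\in i$, the set $f([a_i,x])$ is an initial piece of the arc $f(i)$. Up to a countable set it consists of whole partition arcs and, if $f(x)$ lies in some $j^\circ$, of one of the two pieces $[a_j,f(x)]$ and $[f(x),b_j]$. The whole arcs have the same finite total mass for all measures in $X$. The remaining piece has $\mu$-mass $h_j^\mu(f(x))$ or $v_j-h_j^\mu(f(x))$. Therefore
\begin{equation}\label{e:key}
\bigl|h_i^{T\mu}(x)-h_i^{T\nu}(x)\bigr|=
\begin{cases}
\lambda_i^{-1}\bigl|h_j^\mu(f(x))-h_j^\nu(f(x))\bigr|&\text{if }f(x)\in j^\circ,\\
0&\text{if }f(x)\in P.
\end{cases}
\end{equation}
Thus $T$ is a contraction with factor at most $1/\inf_i\lambda_i$. By Banach's theorem it has a fixed point $\mu$, and $T\mu=\mu$ gives \eqref{e:conf}.

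By \eqref{e:conf}, $f$ maps compact $\mu$-null sets to compact $\mu$-null sets. An arc of measure zero would therefore contradict Lemma~\ref{l:basic}(iv).
\end{proof}

\subsection{Realization in space}

This step involves no dynamics.

\begin{proposition}\label{p:embed}
Let $\mu$ be a nonatomic Borel measure on $G$ that is positive on every arc and finite on every $i\in\PP$. There is an embedding $\phi\colon G\to\R^3$ such that, for each $i\in\PP$, the arc $\phi(i)$ consists of finitely many segments and $\ell(\phi(\alpha))=\mu(\alpha)$ for all arcs $\alpha\subset i$.
\end{proposition}

\begin{proof}
We first place $P$ on a line. As $P$ is countable, its balls of all but countably many radii are clopen in $P$. So there is a sequence $C_1,C_2,\dots$ of clopen subsets of $P$ that separates its points. Each $C_n$ is at positive distance from $P\setminus C_n$, so by Lemma~\ref{l:basic}(i) it separates $a_i$ from $b_i$ for only finitely many $i$. Choose $\eps_n>0$ successively, so that $\eps_n<\mu(i)/2$ for these $i$ and $\eps_{n+1}\le\eps_n/3$. The function
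\[
\pi=\sum_{n\ge1}\eps_n\mathbf 1_{C_n}\colon P\to\R
\]
is continuous. If $C_n$ is the first set that separates $x$ from $y$, then $0<|\pi(x)-\pi(y)|<2\eps_n$, because $\sum_{m>n}\eps_m\le\eps_n/2$. Hence $\pi$ is injective and
\[
0<|\pi(a_i)-\pi(b_i)|<\mu(i)\qquad(i\in\PP).
\]

Regard $\R$ as a line in $\R^3$, and give each $i$ its own half-plane bounded by this line. In that half-plane, join $\pi(a_i)$ to $\pi(b_i)$ by a polygonal arc $Z_i$ of length $\mu(i)$ that meets the line only in these two points. We can arrange that $\diam Z_i\to0$ along an enumeration of $\PP$. If $\mu(i)\to0$, as happens for a summable vector, the two legs of an isosceles triangle will do. In general, replace these legs by a zig-zag over the same base with the same two directions. It has the same length, and its height can be made as small as we like. The lengths of the bases tend to $0$ by Lemma~\ref{l:basic}(i) and the uniform continuity of $\pi$.

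Put $\phi=\pi$ on $P$. For $x\in i$, let $\phi(x)$ be the point of $Z_i$ at arclength $\mu([a_i,x])$ from $\pi(a_i)$. Then $\phi$ is injective, and it maps each $i$ homeomorphically onto $Z_i$ with the required lengths.

As $G$ is compact, it remains to check continuity. Let $x_n\to x$. Passing to subsequences, we may assume that the $x_n$ all lie in $P$, or all in one partition arc, or in pairwise distinct partition arcs $i_n$. The first two cases are clear. In the third, $a_{i_n}\to x$ by Lemma~\ref{l:basic}(i), so $x\in P$ and
\[
|\phi(x_n)-\phi(x)|\le\diam Z_{i_n}+|\pi(a_{i_n})-\pi(x)|\to0.\qedhere
\]
\end{proof}

\subsection{End of the proof}\label{s:end}

\begin{proof}[Proof of Theorem \ref{t:main}(ii)]
Take $\mu$ from Proposition~\ref{p:measure} and $\phi$ from Proposition~\ref{p:embed}, and put $g=\phi\circ f\circ\phi^{-1}$. Let $V$ consist of $P$ and of the points that $\phi$ sends to corners of the arcs $\phi(i)$. Both $V$ and $W=V\cup f^{-1}(V)$ are closed and countable. The closures of the components of $G\setminus W$ therefore form a tame partition that refines $\PP$.

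Let $\alpha\subset i$ be one of these arcs. The connected sets $\alpha^\circ$ and $f(\alpha^\circ)$ miss $V$, so $\phi(\alpha)$ and $\phi(f(\alpha))$ are segments. By \eqref{e:conf}, $g$ maps the first homeomorphically onto the second and multiplies the length of every subsegment by $\lambda_i$. So $g$ is affine on $\phi(\alpha)$ with slope $\lambda_i$. For an eigenvector, every $\lambda_i$ equals $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:broad}(ii)]
The preceding proof gives bounded slope $\lambda$ from any bounded $\lambda$-subeigenvector with $\inf_i\lambda_i>1$. We produce one from the given vector $v$ by the usual construction of a least superharmonic majorant.

Since $M$ is infinite and irreducible, it has a finite irreducible principal submatrix whose graph properly contains a cycle. By the Perron--Frobenius theorem \cite[Chapter 1]{Sen}, this submatrix has a positive eigenvector $w$, whose eigenvalue $\theta$ is strictly larger than the spectral radius $1$ of the cycle. Extend $w$ by zeros and scale it so that $w\le v$. Then $Mw\ge\theta w$.

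The map $S(u)=\max(w,\lambda^{-1}Mu)$ preserves order, and $S(w)\ge w$, $S(v)\le v$. So $S^n(w)$ increases to a vector $u$ with $w\le u\le v$, and $S(u)=u$ by monotone convergence. In particular, $u$ is a bounded $\lambda$-subeigenvector. For each $i$, either $(Mu)_i=\lambda u_i$, or else $u_i=w_i$ and $(Mu)_i\ge(Mw)_i\ge\theta u_i$. Hence all the ratios $(Mu)_i/u_i$ are at least $\min(\lambda,\theta)>1$.
\end{proof}

\subsection{Discussion and an exact criterion}

The existence of a $\lambda$-eigenvector does not by itself guarantee a model of constant slope $\lambda$ \cite[Example 3.11]{BBPRV}, and \cite[Question 3.10]{BBPRV} asks for a condition on $M$ that is both necessary and sufficient. We used boundedness of $v$ only to obtain the fixed point of $T$. Iterating \eqref{e:key} shows what is really needed.

\begin{theorem}\label{t:exact}
A map $f\in\CMM(G)$ is conjugate to a countably affine graph map of constant slope $\lambda>1$ if and only if $M$ has a $\lambda$-eigenvector $v$ such that, for every $i\in\PP$,
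\[
d_n(i):=\lambda^{-n}\sup\{v_j\colon m_{ij}(n)>0\}\longrightarrow0\qquad\text{as }n\to\infty .
\]
\end{theorem}

\begin{proof}
Given such a $v$, define $X$ and $T$ as in the proof of Proposition~\ref{p:measure}. For $\mu,\nu\in X$ we have $\|h_j^\mu-h_j^\nu\|_\infty\le v_j$, so $n$ applications of \eqref{e:key} give
\[
\bigl\|h_i^{T^n\mu}-h_i^{T^n\nu}\bigr\|_\infty\le d_n(i).
\]
Taking $\nu=T^m\mu$, we see that the distribution functions of $T^n\mu$ converge uniformly on each $i$ to those of some measure in $X$. By \eqref{e:key}, $T$ is continuous under pointwise convergence of distribution functions, so the limit is a fixed point. As before it is positive on arcs, and Proposition~\ref{p:embed} and Section~\ref{s:end} apply unchanged.

Conversely, take $\mu$ and $v$ from the proof of Theorem~\ref{t:main}(i). A path $i=i_0\to\dots\to i_n$ determines an arc $\gamma\subset i$ with $f^k(\gamma)\subset i_k$ for $k\le n$ and $f^n(\gamma)=i_n$. Its measure is $\lambda^{-n}v_{i_n}$. If $d_n(i)\not\to0$, then for some $\eps>0$ there are such arcs with $n$ arbitrarily large and $\mu(\gamma)\ge\eps$. In the coordinate $h_i^\mu$ they are intervals of length at least $\eps$ in $[0,v_i]$, so infinitely many of them contain a common arc $\alpha$. Then every iterate $f^k(\alpha)$ lies in a single partition arc, which contradicts mixing.
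\end{proof}

\end{document}
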